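\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\cL}{\mathcal L}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\side}{side}
\DeclareMathOperator{\load}{load}

\title{Splitting Kempe Trees:\\ Glauber Dynamics for List Colorings with Two Extra Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
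\maketitle

\begin{abstract}
The Glauber dynamics for proper $q$-colorings of a graph of maximum degree $\Delta$ was recently shown to mix in polynomial time for $q\ge\Delta+2$. We study the same question for arbitrary lists of colors.

We prove that if every vertex $v$ has at least $\deg(v)+s$ colors in its list, where $s\ge2$, then the spectral gap is at least $r^{-O(\log\log r)}/n$ for $r=16+\Delta/s$. Nothing else is assumed about the graph or the lists, and the bound is optimal up to the factor $O(\log\log r)$ in the exponent. This proves the list version of the $\Delta+2$ conjecture for all $\Delta\le n^{O(1/\log\log n)}$, and gives relaxation time $n^{O(\log\log n)}$ for all $\Delta$. The main ingredient is a new way of simulating flips of two-colored trees by single-site updates.
\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be an $n$-vertex graph with degrees at most $\Delta$, in which every vertex $v$ has a finite list of colors $\cL_v$. We write $\Omega$ for the set of proper colorings from these lists and $\mu$ for the uniform distribution on $\Omega$. One step of the Glauber dynamics picks a random vertex and gives it a uniformly random color of its list that no neighbor uses. Let
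\[
D_vf=f-\E_\mu[f\mid X_{-v}],\qquad D=\sum_vD_v,
\]
so that the transition matrix is $I-\frac1nD$. If $\Var_\mu f\le K\langle f,Df\rangle_\mu$ for all $f$, then the spectral gap is at least $1/(Kn)$, and the mixing time is $O(Kn\log|\Omega|)$.

Jerrum \cite{Jer95} conjectured that $\Delta+2$ colors suffice for polynomial mixing. The following list form appears as Conjecture~1.2 of Li and Oveis Gharan \cite{LO26}.

\begin{conj}\label{conj:list}
If every list has at least $\Delta+2$ colors, then the Glauber dynamics mixes in polynomial time.
\end{conj}

For ordinary $q$-colorings, coupling arguments reached $q>2\Delta$ \cite{Jer95}, then $q>11\Delta/6$ \cite{Vig00}, and eventually $q\ge1.809\Delta$ \cite{CDMPP19,CV25}.

\paragraph{Bochner Inequalities and List Colorings.}
Further progress came from inequalities of the form $D^2\succeq\varepsilon D$. Chen and Liu \cite{CL26} used them for $q\ge(1+\delta)\Delta$ on graphs of girth at least five. Li and Oveis Gharan \cite{LO26} proved such inequalities on vertex neighborhoods, and obtained gap $\Omega(1/n)$ on all graphs of large degree when $|\cL_v|\ge\deg(v)+0.741\Delta$. Yang \cite{Yan26} reached $q\ge(1+1/e+\delta)\Delta$. Boban et al.\ \cite{BCF26} then proved $O(n\log n)$ mixing when $|\cL_v|\ge\deg(v)+s$, the union of all lists has at most $Rs$ colors, and $s$ is large in terms of $R$. Their Poincar\'e constant is $e^{O(R^2)}$.

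\paragraph{The Tree Dynamics.}
Mizgerd \cite{Miz26} proved Jerrum's conjecture for ordinary colorings, with relaxation time $n\Delta^{O(1)}$. He also showed that the relaxation time can be $\Omega(nq/(q-\Delta))$. His upper bound has two parts. The first is a spectral gap for a chain that exchanges the colors on two-colored components that are trees. This part extends to lists with little change, as we show in Lemma~\ref{lem:tree}.

The second part compares that chain with the Glauber dynamics. A direct comparison loses a factor $\Delta^{O(\log\Delta)}$, which is polynomial in $n$ only for $\Delta\le e^{O(\sqrt{\log n})}$. To do better, Mizgerd estimates how many colors are typically available at a vertex, treats near-cliques separately, and averages over a common palette of $q$ colors. With arbitrary lists, the palette can change from one vertex of a tree to the next.

\subsection{Main Contribution}
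We give a different comparison, which works for all lists and needs no information about typical colorings. Throughout the paper we assume
\begin{equation}\label{eq:slack}
|\cL_v|\ge\deg(v)+s\quad\text{for all }v,\qquad s\ge2,\qquad\text{and we set}\qquad r=16+\Delta/s .
\end{equation}
A \emph{flip} $e$ is an unordered pair of colorings $X,X'\in\Omega$ that differ by exchanging two colors on one component of the subgraph induced by those colors, where this component is a tree. Its size $|e|$ is the number of vertices of the tree. Flips of size one are the moves of the Glauber dynamics. For $f:\Omega\to\R$ and real $k\ge1$, let
\[
\nabla_ef=|f(X)-f(X')|,\qquad F(k)=\sum_{e:\,|e|\le k}(\nabla_ef)^2 .
\]

\begin{theorem}[Main Technical Theorem]\label{thm:compare}
There is an absolute constant $C$ such that, under \eqref{eq:slack}, every $f$ and every $k\ge1$ satisfy
\[
F(k)\le k^{C}\,r^{C\log\log r}\,F(1).
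\]
\end{theorem}

Combining this with the spectral gap of the tree dynamics gives our main result.

\begin{theorem}[Main]\label{thm:main}
There is an absolute constant $C$ such that, under \eqref{eq:slack}, every $f$ satisfies
\[
\Var_\mu f\le r^{C\log\log r}\,\langle f,Df\rangle_\mu .
\]
Hence the Glauber dynamics has spectral gap at least $r^{-C\log\log r}/n$ and mixing time $O(r^{C\log\log r}n^2\log q)$, where $q=\max_v|\cL_v|$.
\end{theorem}

With $s=2$, this proves Conjecture~\ref{conj:list}, with a bound polynomial in $n$ and $\log q$, whenever $\Delta\le n^{O(1/\log\log n)}$. It does so under the weaker hypothesis $|\cL_v|\ge\deg(v)+2$. For every $\Delta$ the relaxation time is $n^{O(\log\log n)}$.

With $s\ge\max\{2,\delta\Delta\}$ and small $\delta$, the gap is at least $\delta^{O(\log\log(1/\delta))}/n$, for every $\Delta$ and every palette. Even for ordinary colorings this improves the bound $e^{-O(1/\delta^2)}/n$ of \cite{BCF26}. By Mizgerd's lower bound, the gap can be as small as $O(\delta/n)$.

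We do not settle Conjecture~\ref{conj:list} in full, because we were unable to remove the factor $\log\log r$. For ordinary colorings with $q-\Delta\le\Delta^{1-\Omega(1)}$, the bound of \cite{Miz26} remains stronger than ours. We also do not recover the $O(n\log n)$ mixing time of \cite{BCF26}.

\subsection{Proof overview}
Consider a flip of a tree $T$ with colors $a,b$. The obvious simulation gives a vertex $v\in T$ a spare color, flips the components of $T-v$ recursively, and then recolors $v$. Seen from one of these components, $v$ could be any vertex on its boundary. So every halving of the tree costs a polynomial factor in congestion, and the total is $r^{O(\log r)}$. We show how to pass from size $k$ to size $k^{0.9}$ for one polynomial factor.

The first idea is to allow more ways of cutting $T$. We may give $v$ any third color $c$ by flipping its $\{a,c\}$-component $K$, provided that $K$ is a tree and $K-v$ does not touch $T-v$. We call this a \emph{split}. Suppose $v$ has $j$ neighbors of color $c$. A split of a larger tree can produce $T$ at one of these neighbors only if the $\{a,c\}$-branch there can be flipped. If all $j$ branches can be flipped and $c\in\cL_v$, then $T$ itself has a split at $v$. Therefore
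\[
\#\{\text{outgoing splits}\}-\#\{\text{incoming splits}\}\ \ge\ \I\{c\in\cL_v\}-j .
\]
The sum of the right side over $c$ is positive, because the list is longer than the degree. This holds in every coloring, so repeated splitting does not pile up congestion on the largest remaining component.

For the recursion to make progress, $K$ must be much smaller than $T$. We therefore discount a split by about $e^{-\theta|K|}$, with $\theta=k^{-0.6}$. This costs a fraction $\theta$ of the balance at each vertex. The second idea is to recover the loss by letting the weight of a split depend on the position of $v$ in $T$. One term of the weight gives a gain when $T$ is shallow, and another gives a gain when $T$ is deep. Together they gain a fraction of about $k^{-1/2}$ at each vertex, for every shape of tree. This is done in Section~\ref{sec:splits}.

It remains to pay for the components of $T-v$ other than the largest. In Section~\ref{sec:paths} we flip them in an order that guarantees that each has unused balance at the edge joining it to $v$. Section~\ref{sec:compare} assembles these estimates.

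\subsection{Concurrent work}
According to \cite{BCF26,Miz26}, a preprint of Shao and Shi \cite{SS26} gives an independent proof of Jerrum's conjecture. We know it only through other authors' descriptions, and we do not use it.

\subsection{Acknowledgements}
The tree dynamics and the three-color inequality (Theorem~\ref{thm:three}) are due to Mizgerd. That inequality is the only nonstandard result we use without proof. Lemma~\ref{lem:tree} is his derivation of the spectral gap, adapted to lists. Lemma~\ref{lem:halve} is the direct comparison described above, and cutting a tree by recoloring one vertex also appears in \cite{Miz26}. Comparing Kempe flips with single-site updates goes back to Vigoda \cite{Vig00}, and comparison by paths to \cite{DS93}. Lemma~\ref{lem:cutoff} is a standard spectral independence argument \cite{ALO20,CE22,AJKPV24}.

\section{Preliminaries}
\emph{Pinning} a set of vertices means fixing their colors, deleting them, and removing their colors from the lists of their neighbors. This never decreases $s_v:=|\cL_v|-\deg(v)$, so it preserves \eqref{eq:slack}. We write $s(T)=\sum_{v\in T}s_v$. Note that $|\cL_v|\le s_v+\Delta\le rs_v$. We identify vertex sets with the subgraphs they induce. For a pair of colors $\alpha$, an \emph{$\alpha$-component} is a component of the subgraph induced by the vertices with colors in $\alpha$.

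The Glauber dynamics is irreducible under \eqref{eq:slack}. Indeed, every vertex can always move to another color. So we can give the vertices their target colors one at a time, first moving any conflicting neighbors away.

\subsection{Flips and their boundaries}
We write a flip as $e=(T,\alpha,Y)$. Here $T$ is an induced tree, $\alpha$ is a pair of colors contained in all lists of $T$, and $Y$ is a proper list coloring of $G-T$ in which no neighbor of $T$ has a color in $\alpha$. The two colorings of $e$ are the two extensions of $Y$ that use $\alpha$ on $T$. The flips of a pinned instance are exactly the flips that avoid the pinned vertices and agree with the pinning.

For $u\in T$ and $c\notin\alpha$, let $N_c(u)$ be the set of neighbors of $u$ with color $c$. Define
\begin{gather*}
A_u=\{c\in\cL_u\setminus\alpha:\ N_c(u)=\emptyset\},\\
S_u=\sum_{c\notin\alpha}\big(\I\{c\in\cL_u\}-|N_c(u)|\big),\qquad
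R_u=\sum_{c\notin\alpha}\big(|N_c(u)|-\I\{c\in\cL_u\}\big)_+ .
\end{gather*}

\begin{fact}\label{fact:count}
If $|T|\ge2$, then $S_u\ge s-1\ge s/2$, $\ |A_u|=S_u+R_u$, $\ R_u\le\Delta$, and $|\cL_u\setminus\alpha|\le S_u+\Delta$.
\end{fact}
\begin{proof}
We have $S_u=|\cL_u|-2-(\deg(u)-\deg_T(u))$ and $\deg_T(u)\ge1$. The positive terms in the sum defining $S_u$ add up to $|A_u|$, and the negative terms add up to $-R_u$.
\end{proof}

\subsection{The three-color inequality}
Consider the uniform proper colorings of a graph $H$ from a common palette. Suppose that some vertices are \emph{marked} and that every vertex has a positive mass. Let $m(T)$ denote the total mass of $T$.

Fix a pair $\alpha$, and condition on the set of vertices with colors in $\alpha$ and on all other colors. Each $\alpha$-component then has two colorings, described by independent uniform signs. For a set $\mathcal S$ of components, let $\chi_{\mathcal S}$ be the product of their signs. If $\mathcal S$ contains a tree with no marked vertex, let $T$ be such a tree of least mass, with ties broken by a fixed order on vertex sets. Define
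\[
M_\alpha\chi_{\mathcal S}=\frac{1}{m(T)}\,\chi_{\mathcal S},\qquad
Q_\alpha\chi_{\mathcal S}=\frac{|T|+2-|\partial_HT|}{2\,m(T)^2}\,\chi_{\mathcal S},
\]
where $\partial_HT$ is the set of edges leaving $T$. Both operators vanish on all other $\chi_{\mathcal S}$.

\begin{theorem}[{\cite[Observation 2.3 and Proposition 2.4]{Miz26}}]\label{thm:three}
For the proper $3$-colorings of any $3$-colorable graph $H$, with any marks and masses,
$\big(\sum_\alpha M_\alpha\big)^2\succeq\sum_\alpha Q_\alpha$.
\end{theorem}

In \cite{Miz26} ties are broken so as to maximize $Q_\alpha$, which implies the version above. These operators never change the color of a marked vertex. So the inequality also holds after fixing the colors of the marked vertices.

\section{Proof of Theorem~\ref{thm:main}}
We use the following Poincar\'e inequality, in which flips of size much larger than $r$ have negligible weight.

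\begin{lemma}\label{lem:cutoff}
For every $f$, $\displaystyle\ \Var_\mu f\le\frac4{|\Omega|}\sum_{e=(T,\alpha,Y)}\exp\Big(-\frac{|T|}{2r}\Big)\frac{(\nabla_ef)^2}{s(T)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:compare}]
Let $q(e)$ be the largest list size on the tree $T$ of $e$, so that $1/s(T)\le r/q(e)$. Fix $L>0$. Apply Theorem~\ref{thm:compare} to every pinning of the vertices whose lists have more than $L$ colors, and add the results. Since $\sum_{k\ge1}k^C\exp(-k/2r)=r^{O(1)}$, we get
\[
\sum_{e:\,q(e)\le L}\exp\Big(-\frac{|e|}{2r}\Big)(\nabla_ef)^2\le r^{O(\log\log r)}\sum_{e:\,|e|=1,\ q(e)\le L}(\nabla_ef)^2 .
\]
Integrating against $dL/L^2$ and using Lemma~\ref{lem:cutoff} gives
\[
\Var_\mu f\le\frac{r^{O(\log\log r)}}{|\Omega|}\sum_{e:\,|e|=1}\frac{(\nabla_ef)^2}{q(e)} .
\]
For real numbers $y_1,\dots,y_l$ with mean $\bar y$, we have $\sum_{i<j}(y_i-y_j)^2=l\sum_i(y_i-\bar y)^2$. Hence the flips with $T=\{v\}$ satisfy $\sum_e(\nabla_ef)^2\le|\cL_v|\,|\Omega|\,\|D_vf\|_\mu^2$. Summing over $v$ finishes the proof.
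\end{proof}

To prove Lemma~\ref{lem:cutoff}, we first prove it without the exponential factor.

\begin{lemma}\label{lem:tree}
For every $f$, $\displaystyle\ \Var_\mu f\le\frac1{|\Omega|}\sum_{e=(T,\alpha,Y)}\frac{(\nabla_ef)^2}{s(T)}$.
\end{lemma}
\begin{proof}
Suppose all lists lie in $[N]$, with $N\ge3$. Form $G'$ by adding a marked clique on $[N]$, in which vertex $c$ has the fixed color $c$, and joining $v\in V$ to $c$ when $c\notin\cL_v$. Then $\Omega$ is the set of $N$-colorings of $G'$ with this coloring of the clique. The unmarked two-colored tree components are the trees of flips, and $N-\deg_{G'}(v)=s_v$. Give $v\in V$ mass $s_v$ and the clique vertices mass one, and let $M=\sum_\alpha M_\alpha$.

The operators of disjoint pairs commute and are positive semidefinite. So, with $\Gamma$ ranging over triples of colors,
\[
M^2\succeq\sum_\Gamma\Big(\sum_{\alpha\subset\Gamma}M_\alpha\Big)^2-(N-3)\sum_\alpha M_\alpha^2 .
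\]
For each $\Gamma$, condition on all other color classes and apply Theorem~\ref{thm:three} to the graph induced by the colors in $\Gamma$. Now collect the terms that belong to one pair $\alpha$. Since $|\partial_{G'}T|=\sum_{v\in T}\deg_{G'}(v)-2(|T|-1)$, they multiply $\chi_{\mathcal S}$ by
\[
\frac{1}{s(T)^2}\left(\frac{(N-2)(|T|+2)-|\partial_{G'}T|}{2}-(N-3)\right)=\frac1{2s(T)} .
\]
Thus $M^2\succeq M/2$. By irreducibility the kernel of $M$ consists of the constants, so $\Var_\mu f\le2\langle f,Mf\rangle_\mu$. Finally, bound the multiplier of $M_\alpha$ by the sum of $1/s(T)$ over all unmarked trees $T\in\mathcal S$. Parseval's identity then gives $\langle f,Mf\rangle_\mu\le\frac1{2|\Omega|}\sum_e(\nabla_ef)^2/s(T)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cutoff}]
Let $g_v=\E[f\mid X_v]-\E f$ and $g=\sum_vg_v$. For a flip between $X$ and $X'$, Cauchy--Schwarz gives
\[
\frac{(\nabla_eg)^2}{s(T)}\le2\sum_{v\in T}\frac{g_v(X_v)^2+g_v(X'_v)^2}{s_v}.
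\]
A given coloring has at most $|\cL_v|\le rs_v$ flips containing $v$. So Lemma~\ref{lem:tree} yields $\Var g\le2r\sum_v\Var g_v$. Since $\sum_v\Var g_v=\Cov(f,g)$, it follows that
\begin{equation}\label{eq:SI}
\sum_v\Var\big(\E[f\mid X_v]\big)\le2r\Var f .
\end{equation}

Let $W$ contain each vertex independently with probability $p$, and let $\mathcal V(p)=\E\Var(f\mid X_W)$. Differentiating, and applying \eqref{eq:SI} to the pinned instances, we find
\[
\mathcal V'(p)=-\frac1{1-p}\,\E\sum_{v\notin W}\Var\big(\E[f\mid X_W,X_v]\ \big|\ X_W\big)\ge-\frac{2r}{1-p}\mathcal V(p).
\]
Hence $\mathcal V(1/2r)\ge(1-1/2r)^{2r}\Var f\ge\frac14\Var f$. Now apply Lemma~\ref{lem:tree} to each pinned instance. For $p=1/2r$, a tree $T$ avoids $W$ with probability at most $\exp(-|T|/2r)$.
\end{proof}

\section{A Local Inequality for Splits}\label{sec:splits}
In this section and the next we fix $k\ge k_*:=C_*(\log r)^6$, and we set
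\[
k_0=k^{0.9},\qquad\theta=k^{-0.6},\qquad\Lambda=\log(1+2rk).
\]
The absolute constant $C_*$ is chosen large enough that
\begin{equation}\label{eq:params}
48\theta\le\frac1{\sqrt{\Lambda k}},\quad 16r\exp(-\theta(k_0-1))\le1,\quad k\ge36\Lambda,\quad\theta\le\frac18,\quad k^{0.1}\le\frac1{2\theta},\quad k_0+4\le k.
\end{equation}
A flip is \emph{big} if $k_0<|e|\le k$, and \emph{small} if $|e|\le k_0$.

\paragraph{Branches.}
Let $e=(T,\alpha,Y)$, $u\in T$, $z\in N_c(u)$ and $a\in\alpha$. The \emph{branch} $B_a(z)$ is the $\{a,c\}$-component of $z$ in $Y$. It is \emph{good} if it is a tree, all its lists contain $a$ and $c$, and $uz$ is the only edge between it and $T$. Let $\nu_a(z)$ be the size of the component containing $z$ of the graph induced by $B_a(z)\cup Y^{-1}(\alpha)$. For a good branch define
\[
\phi_a(z)=\exp(-\theta|B_a(z)|),\qquad h_a(z)=\phi_a(z)\Big(1+\frac{\nu_a(z)}{|T|}\Big)^{-10}.
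\]
For any other branch set $\phi_a(z)=h_a(z)=0$.

\paragraph{Splits.}
A \emph{split} is a tuple $\sigma=(e,v,a,c)$, where $e$ is big, $v\in T$, $a\in\alpha$, $c\in\cL_v\setminus\alpha$, and $B_a(z)$ is good for every $z\in N_c(v)$. The set $N_c(v)$ may be empty. These branches are distinct, since each has only one edge to $T$. Let $K$ be their union together with $v$.

Let $X$ be the coloring of $e$ with $X_v=a$. Then $K$ is the $\{a,c\}$-component of $v$ in $X$, and it is a tree. Flipping it gives a coloring $X^K$ in which $v$ has color $c$.

The components of $T-v$ are the \emph{pieces} at $v$, and the \emph{root} of a piece is its vertex adjacent to $v$. There is no edge between $K-v$ and $T-v$, so every piece is an $\alpha$-component of $X^K$. The \emph{main piece} is a largest one, with ties broken by a fixed order. We write $p(v)$ for its root and $m(v)$ for the number of vertices of $T$ outside it. Let $\sigma^\downarrow$ be the flip of the main piece starting from $X^K$.

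\paragraph{Weights.}
Let $\ell_u=\min\{|A_u|,\Delta+s\}$. By Fact~\ref{fact:count}, $\max\{s/2,R_u\}\le\ell_u\le rs$. If $o=u_0,\dots,u_l=u$ is the path in $T$ from $o$ to $u$, define
\[
\lambda(o,u)=\ell_{u_l}+\ell_{u_{l-1}},\qquad d(o,u)=\sum_{i<l}\lambda(o,u_i),
\]
where the term $\ell_{u_{l-1}}$ is omitted if $l=0$. Let $g(x)=1-\log(1+x/s)/\Lambda$. This function is decreasing, and it takes values in $[0,1]$ for $0\le x\le2rks$. With $o$ uniform in $T$, put
\[
\omega_u=1+\frac{m(u)}{|T|}+\E_o\,g\big(d(o,u)\big),\qquad
\omega'_u=1+\E_o\,g\big(d(o,u)+\lambda(o,u)\big).
\]
Thus $1\le\omega'_u\le2$ and $\omega'_u\le\omega_u\le3$.

For a split $\sigma=(e,v,a,c)$, let $I(\sigma)=\I\{c\in A_{p(v)}\}$. Let $N(\sigma)$ be the size of the component containing $T$ of the graph induced by $K\cup X^{-1}(\alpha)$. The weight of $\sigma$ is
\begin{equation}\label{eq:weight}
w(\sigma)=\left(\frac{\omega_v}{|T|^{10}}+\frac1{N(\sigma)^{10}}\right)\exp\big(-\theta(|K|-1+I(\sigma))\big)\,\I\{|K|\le k_0\}\ \le\ \frac4{|T|^{10}} .
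\end{equation}
Let $\out(e)$ be the total weight of the splits of $e$. Let $\inn(e)$ be the total weight of the splits $\sigma$ with $\sigma^\downarrow=e$.

\paragraph{Protected edges.}
Let $u\in T$, $z\in N_c(u)$ and $0<\rho\le1/2$. The edge $uz$ is \emph{$\rho$-protected} for $e$ if, for some naming $\alpha=\{a,b\}$, one of the following holds.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} The branch $B_b(z)$ is good and has at most $1/\theta$ vertices. Moreover, $z$ has a neighbor of color $a$ whose $\alpha$-component in $Y$ has at least $|T|$ vertices and is disjoint from $B_b(z)$.
\item\label{P2} We have $h_b(z)\le\rho/8$. Moreover, either $c\notin\cL_u$ or $\sum_{z'\in N_c(u)\setminus\{z\}}(1-h_b(z'))\ge\rho/4$.
\end{enumerate}

The main statement of this section is that outgoing weight exceeds incoming weight, with an extra surplus for each protected edge.

\begin{lemma}\label{lem:balance}
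Let $e=(T,\alpha,Y)$ be big. Suppose that distinct edges leaving $T$ are protected with parameters $\rho_1,\rho_2,\dots$. Then
\[
\out(e)-\inn(e)\ge\frac1{|T|^{10}}\Big(s+\frac18\sum_i\rho_i\Big).
\]
\end{lemma}

We prove it using two claims. Write $t=|T|$ and
\[
\Phi_u=\sum_{a\in\alpha}\ \sum_{c\in\cL_u\setminus\alpha}\ \prod_{z\in N_c(u)}\phi_a(z).
\]
Empty products equal one, so $2\ell_u\le\Phi_u\le2(S_u+\Delta)$.

\begin{claim}\label{claim:in}
Let $\sigma=(e^+,z,a,c)$ be a split with $\sigma^\downarrow=e$, and let $u$ be the root of its main piece. Then $z\in N_c(u)$, the branch $B_a(z)$ of $e$ is good, and $\sigma$ is determined by $(e,u,z,a)$. We have $I(\sigma)=1$ exactly when $c\in\cL_u$ and $N_c(u)=\{z\}$. Finally,
\[
t^{10}w(\sigma)\le\exp\big(\theta(1-I(\sigma))\big)\left(\omega'_u\,\phi_a(z)\Big(\frac t{|e^+|}\Big)^{8}+h_a(z)\right).
\]
\end{claim}

\begin{claim}\label{claim:gain}
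We have $\displaystyle\ \sum_{u\in T}(\omega_u-\omega'_u)\Phi_u\ge\theta\sum_{u\in T}\big(24\ell_u+8\min\{\Phi_u,\ell_{p(u)}\}\big)$.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
Multiply all weights by $t^{10}$, and fix $u\in T$.

We first bound the outgoing weight at $u$. For a split $\sigma=(e,u,a,c)$, we have $\exp(-\theta(|K|-1))=\prod_z\phi_a(z)$ and $N(\sigma)\le t+\sum_z\nu_a(z)$, where $z$ ranges over $N_c(u)$. If we ignore $I(\sigma)$ and the cutoff $|K|\le k_0$, its weight is therefore at least
\[
\omega_u\prod_z\phi_a(z)+\prod_zh_a(z).
\]
This expression is zero when $c\in\cL_u\setminus\alpha$ but $(e,u,a,c)$ is not a split. The term $I(\sigma)$ lowers the total at $u$ by at most
\[
4\theta\min\{\Phi_u,2|A_{p(u)}|\}\le8\theta S_u+8\theta\min\{\Phi_u,\ell_{p(u)}\}.
\]
Here we used $\Phi_u\le2(S_u+\Delta)$ in the case $\ell_{p(u)}=\Delta+s$. The cutoff affects at most $2\Delta$ splits at $u$. It lowers the total by at most $8\Delta\exp(-\theta(k_0-1))\le s/2\le S_u$.

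Next we bound the incoming weight at $u$. By Claim~\ref{claim:in}, there is at most one incoming split for each pair $(z,a)$. At most $4R_u\le4\ell_u$ of them have $I(\sigma)=0$. Since $\exp(\theta)\le1+2\theta$, their total weight is at most
\begin{equation}\label{eq:in}
\sum_{a\in\alpha}\sum_{c\notin\alpha}\sum_{z\in N_c(u)}\big(\omega'_u\phi_a(z)+h_a(z)\big)+24\theta\ell_u .
\end{equation}

For numbers $y_z\in[0,1]$ indexed by $N_c(u)$, we have $1-\prod_zy_z\le\min\{1,\sum_z(1-y_z)\}$. Hence
\begin{equation}\label{eq:union}
\I\{c\in\cL_u\}\prod_zy_z-\sum_zy_z\ \ge\ \I\{c\in\cL_u\}-|N_c(u)|+\Big(\sum_z(1-y_z)-\I\{c\in\cL_u\}\Big)_+ .
\end{equation}
Apply this to $\phi_a$ and to $h_a$, drop the last term for now, and sum over $a$, $c$ and $u$. Using $\omega'_u\ge1$ and $8\theta\le1$, we obtain
\begin{align*}
t^{10}\big(\out(e)-\inn(e)\big)
&\ge\sum_u\Big(2S_u+(\omega_u-\omega'_u)\Phi_u-24\theta\ell_u-8\theta\min\{\Phi_u,\ell_{p(u)}\}\Big)\\
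&\underset{\text{Claim~\ref{claim:gain}}}{\ge}\sum_u2S_u\ \ge\ s .
\end{align*}

It remains to find a further $\rho/8$ for each protected edge $uz$. Suppose first that \ref{P1} holds. If there is an incoming split for $(z,b)$, then its tree contains both $T$ and the large component in \ref{P1}. So $|e^+|\ge2t$. Since $\phi_b(z)\ge\exp(-1)$, Claim~\ref{claim:in} shows that the term $\omega'_u\phi_b(z)$ in \eqref{eq:in} can be lowered by $1/4$. The same is true if there is no such split.

For \ref{P2}, we use the dropped term of \eqref{eq:union} for $h_b$. Suppose that $l\ge1$ of the edges satisfy \ref{P2} with the same $u$, $b$ and $c$. If $l=1$ and $c\in\cL_u$, this term is at least $(1-\rho/8)+\rho/4-1=\rho/8$. Otherwise it is at least $\frac{15}{16}l-\I\{c\in\cL_u\}\ge\frac7{16}l$, which is also enough.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:in}]
Let $T^+$, $K$ and $X$ belong to $\sigma$, so that $Y$ is the restriction of $X^K$ to $G-T$. The tree $K$ is an $\{a,c\}$-component of $X^K$, it is disjoint from $T$, and its only edge to $T$ is $uz$. Hence $K=B_a(z)$, and this branch is good. To recover $X$, extend $Y$ to $T$ so that $u$ does not have color $a$, and flip $B_a(z)$. Then $T^+$ is the $\alpha$-component of $z$. This determines $\sigma$.

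Among the neighbors of $T$, only $z$ has different colors in $X$ and $Y$. So for $x\in T-u$, the set $A_x$ is the same in $e^+$ as in $e$. In $e^+$, the set $A_u$ gains the color $c$ if $c\in\cL_u$ and $N_c(u)=\{z\}$, and it is otherwise unchanged. This proves the statement about $I(\sigma)$.

It also shows that $d^+(o,z)\ge d(o,u)+\lambda(o,u)$ for all $o\in T$, where the superscript refers to $e^+$. Put $m=|T^+|-t$. Using $g\le1$ for the $m$ other choices of $o$, we get
\[
\omega^+_z\le\omega'_u+\frac{2m}{|T^+|}\le\omega'_u\Big(\frac{|T^+|}{t}\Big)^2 .
\]
Finally, $K\cup X^{-1}(\alpha)=T\cup B_a(z)\cup Y^{-1}(\alpha)$, so $N(\sigma)=t+\nu_a(z)$. Substituting both facts in \eqref{eq:weight} gives the bound.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:gain}]
We abbreviate $d=d(o,u)$, $\lambda=\lambda(o,u)$ and $y=\min\{\Phi_u,\lambda\}$.

If the path from $o$ to $u$ contains a vertex $x$, then $o$ or $u$ lies outside the main piece at $x$. So $x$ lies on at most $2m(x)t$ of these paths. Also, $d$ is at most twice the sum of $\ell_x$ along the path. Therefore
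\[
\sum_u\E_o\,d\le4\sum_x\ell_x\,m(x)\le2k\sum_x\frac{m(x)}t\,\Phi_x .
\]
Since $s\le2\lambda$, we also have $g(d)-g(d+\lambda)\ge\lambda/(\Lambda(d+3\lambda))$. Together these give
\[
\sum_u(\omega_u-\omega'_u)\Phi_u\ge\sum_u\E_o\left[\frac{y\lambda}{\Lambda(d+3\lambda)}+\frac d{2k}\right].
\]
If $d\le3\lambda$, the bracket is at least $y/(6\Lambda)$. If $d>3\lambda$, it is at least $\sqrt{y\lambda/(\Lambda k)}$ by AM--GM. In both cases, \eqref{eq:params} shows that it is at least $y/\sqrt{\Lambda k}\ge48\theta y$. So the left side of the claim is at least $48\theta Z$, where $Z=\sum_u\E_o\,y$.

We always have $y\ge\ell_u$, so $\sum_u\ell_u\le Z$. If the main piece at $u$ has at least $t/2$ vertices, then $\lambda\ge\ell_{p(u)}$ for at least half of the choices of $o$. In that case $\min\{\Phi_u,\ell_{p(u)}\}\le2\E_o\,y$. At most one vertex $u$ of a tree has all pieces smaller than $t/2$, and for it we use $\ell_{p(u)}\le Z$. Hence $\sum_u\min\{\Phi_u,\ell_{p(u)}\}\le3Z$, and the right side of the claim is at most $48\theta Z$.
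\end{proof}

\section{Paths for Splits}\label{sec:paths}
Fix a split $\sigma=(e,v,a,c)$ of positive weight. Write $\alpha=\{a,b\}$ and $j=|N_c(v)|$, and call the vertices of $N_c(v)$ the \emph{branch roots}. We construct a random path of flips from $X$ to the other coloring of $e$.

The basic plan is to flip $K$, flip the pieces, recolor $v$ with $b$, and flip the branches back. But a branch root and the root of a flipped piece both have color $a$, so many splits could pass through the same coloring. To limit this, we sometimes move $v$ to a spare color.

Suppose $v$ currently has color $c$. Let $x\ne p(v)$ be a neighbor of $v$ with color $a$, and let $B$ be its $\{a,c\}$-component in $G-v$. We call $x$ \emph{loose} if
\begin{itemize}
\item $B$ is a tree with at most $k_0$ vertices, all of whose lists contain $a$ and $c$;
\item $vx$ is the only edge from $v$ to $B$; and
\item $B$ neither meets nor is adjacent to any piece that does not contain $x$.
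\end{itemize}
Branch roots are loose in $X^K$. By the last condition, flipping a piece that does not contain $x$ does not change whether $x$ is loose. The path is as follows.

\begin{enumerate}
\item Flip $K$.
\item Flip the main piece. This is the flip $\sigma^\downarrow$.
\item While some piece has not been flipped, do the following.
\begin{enumerate}
\item If $j\ge1$, $v$ has color $c$, and $v$ has at least two loose neighbors, then \emph{park} $v$. That is, recolor $v$ with a uniformly random $c_0\in A_v$, and then flip the $\{a,c\}$-components of all the loose neighbors.
\item Flip one more piece, chosen by the rule below.
\end{enumerate}
\item Recolor $v$ with $b$.
\item If $v$ was never parked, flip the branches back. If it was parked and one of the loose neighbors was the root of a piece, flip the $\{a,c\}$-component of that neighbor back.
\end{enumerate}

Here $A_v$ is computed in $e$. When $j\ge1$, its colors differ from $a$, $b$ and $c$, so they stay available at $v$ throughout. There are two ways to park.
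\begin{itemize}
\item If $j\ge2$, parking happens at the start of Step~3, provided that a piece remains. The loose neighbors are then exactly the branch roots.
\item If $j=1$, parking happens with exactly two loose neighbors: the branch root and the root of the last piece flipped.
\end{itemize}
So parking alters at most one piece, which is already flipped and is not the main piece. All other pieces remain $\alpha$-components until Step~4. The components flipped while parking are not adjacent to any piece flipped later. It follows that every step is a flip, and that the path ends at the other coloring of $e$. Apart from the flips of pieces, it has at most $j+5\le k$ steps, and these are all small.

\paragraph{The order of the pieces.}
Pieces with at most $k_0$ vertices are flipped first, in a fixed order. After that, let $c^*\in\{c,c_0\}$ be the current color of $v$. For an unflipped piece $U$ with root $u$, let $e_U$ be its flip from the current coloring, and let $\rho_U=|U|/|T|\le1/2$. Call $U$ \emph{blocked} if $c^*\notin\cL_u$, or if
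\[
\sum_{z\in N_{c^*}(u)\setminus\{v\}}\big(1-h_b(z)\big)\ge\rho_U/4,
\]
where $h_b$ is computed in $e_U$. If some unflipped piece is blocked, we flip one such piece. Otherwise we flip a largest unflipped piece. Ties are broken by a fixed order.

\medskip
We now measure how much these paths use each flip. For a big flip $e'$, let $\side(e')$ be the sum over splits $\sigma$ of $w(\sigma)$ times the probability that the path of $\sigma$ uses $e'$ in Step~3(b). For a small flip $e'$, let $\load(e')$ be the sum of $w(\sigma)$ times the expected number of uses of $e'$ in any step.

\begin{proposition}\label{prop:paths}
Every big flip $e'$ satisfies $\out(e')-\inn(e')-\side(e')\ge s/|e'|^{10}$. Every small flip $e'$ satisfies $\load(e')=O(k^2r^2s)$.
\end{proposition}

The first statement rests on two lemmas.

\begin{lemma}\label{lem:protected}
If Step~3(b) flips a piece $U$ with root $u$ and $|U|>k_0$, then $uv$ is $\rho_U$-protected for $e_U$.
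\end{lemma}
\begin{proof}
Write $\rho=\rho_U$, and suppose first that $U$ is blocked. For \ref{P2} we only need $h_b(v)\le\rho/8$. The quantity $\nu_b(v)$ counts $v$ and every piece other than $U$, except possibly one piece altered by parking. That piece is no larger than the main piece, so it has at most $(|T|-|U|)/2$ vertices. Hence $|U|+\nu_b(v)\ge(|T|+|U|)/2$, and
\[
h_b(v)\le\Big(\frac{2\rho}{1+\rho}\Big)^{10}\le2\rho\Big(\frac23\Big)^9\le\frac\rho8 .
\]

Now suppose that no unflipped piece is blocked. Let these pieces be $U=U_1,\dots,U_l$, with roots $u_1,\dots,u_l$. Then $U_1$ is a largest one, and $l\le k^{0.1}$. Fix $i\ge2$. We have $c^*\in\cL_{u_i}$, and in $e_{U_i}$ every $z\in N_{c^*}(u_i)\setminus\{v\}$ has $h_b(z)\ge7/8$.

Thus each such branch $B_b(z)$ is good and has $\nu_b(z)<|U_i|$. In particular, it neither meets nor is adjacent to $U_1$ or the main piece. Since $v$ is adjacent to the main piece, the branch does not contain $v$. Since $v$ has color $c^*$, the branch is not adjacent to $v$ either. Using $1-\exp(-x)\ge x/2$ for $0\le x\le1$, we also see that these branches have total size at most $\rho_{U_i}/(2\theta)$.

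Let $K_i$ consist of $u_i$ and these branches. It is a tree, it is a $\{b,c^*\}$-component of $G-v$, and its only edge to $v$ is $u_iv$. The neighbors of $v$ with color $b$ are exactly $u_1,\dots,u_l$. So in $e_U$ we have
\[
B_b(v)=\{v\}\cup K_2\cup\dots\cup K_l .
\]
This branch is good, it is disjoint from the main piece, and it has at most $k^{0.1}+1/(2\theta)\le1/\theta$ vertices. The main piece has at least $|U|$ vertices, and its root now has color $a$. Hence \ref{P1} holds.
\end{proof}

Call a coloring \emph{plain} for $\sigma$ if it is obtained from $X^K$ by flipping some of the pieces. A plain coloring, together with $v,a,b,c$ and the set of branch roots, determines $\sigma$. Indeed, the branches are the $\{a,c\}$-components of the branch roots in $G-v$. The pieces are the $\alpha$-components of the other neighbors of $v$ that have colors in $\alpha$. Moreover, any coloring on the path can be made plain by one fixed operation:
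\begin{equation}\label{eq:restore}
\text{in $G-v$, flip the $\{a,c\}$-components of all $c$-colored neighbors of $v$; then give $v$ color $c$.}
\end{equation}

\begin{lemma}\label{lem:twelve}
Fix a flip $e'=(U,\alpha,Y')$ and a neighbor $v$ of $U$. For each split of positive weight at the vertex $v$, take the probability that its path uses $e'$ in Step~3(b). These probabilities sum to at most $12$.
\end{lemma}
\begin{proof}
There are two choices of $a\in\alpha$. Each determines the coloring just before the flip, because the root of $U$ then has color $b$. We show that each choice contributes at most $6$.

Suppose $v$ has not been parked. Then the coloring is plain, $c$ is the color of $v$, and $j\le1$. At most one split has $j=0$. A split with $j=1$ is determined by its branch root. Suppose there were three such splits $\sigma_1,\sigma_2,\sigma_3$, with branch roots $z_1,z_2,z_3$. The pieces of $\sigma_2$ are all the $\alpha$-components adjacent to $v$, except that of $z_2$. Since $z_2$ is loose for $\sigma_2$, it is also loose for $\sigma_1$, unless it is the root of the main piece of $\sigma_1$. The same holds for $z_3$. So $\sigma_1$ has a loose neighbor besides $z_1$, and its path would have parked $v$. Hence at most three splits arise in this case.

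Suppose $v$ has been parked. Then $c_0$ is the color of $v$. The color $c$ lies in the set $\mathcal C$ of colors of $\cL_v\setminus\alpha$ that currently appear at least twice around $v$. Given $c$, operation \eqref{eq:restore} yields a plain coloring. The branch roots are either all the $c$-colored neighbors of $v$, or one of exactly two. So there are at most $3|\mathcal C|$ splits.

For each of these splits, the neighbors of $v$ with colors in $\mathcal C\setminus\{c\}$ have not changed since the start of the path. Thus $R_v\ge|\mathcal C|-1$ in its original flip, and $|A_v|\ge|\mathcal C|$ by Fact~\ref{fact:count}. So the color $c_0$ was chosen with probability at most $1/|\mathcal C|$. This case also contributes at most $3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:paths}]
Let $e'$ be big, with tree $U$. Consider an edge $uv$ leaving $U$ such that some split at $v$ uses $e'$ in Step~3(b). Let $\rho$ be the largest value of $|U|/|T|$ among these splits. By Lemma~\ref{lem:protected}, $uv$ is $\rho$-protected. By Lemma~\ref{lem:twelve} and \eqref{eq:weight}, these splits contribute at most
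\[
\frac{48\rho^{10}}{|U|^{10}}\ \underset{\rho\le1/2}{\le}\ \frac{\rho}{8|U|^{10}}
\]
to $\side(e')$. Summing over the edges $uv$ and applying Lemma~\ref{lem:balance} proves the first statement.

Now let $e'$ be small, and fix which of its two colorings comes first on the path. Given $v,a,b,c$, operation \eqref{eq:restore} yields a plain coloring, in which $v$ has at most $2k$ neighbors of color $a$. If $j\le1$, the set of branch roots contains at most one of these neighbors. If $j\ge2$ and only the main piece has been flipped, or none, the set contains all but at most one of them. In the remaining case it is the set of $c$-colored neighbors of $v$ before the operation. So $e',v,a,b,c$ determine the split up to $O(k)$ choices.

We count the choices of $v,a,b,c$, up to constant factors. The pair of colors of $e'$ is known. The vertex $v$ lies in the tree of $e'$ ($k$ choices) or is adjacent to it ($k\Delta$ choices). In the second case its current color is then known too. Each color listed as unknown below appears on a neighbor of $v$, so it has at most $\Delta$ choices. If $v$ has its parking color before or after the step, that color was chosen with probability $1/|A_v|\le2/s$.
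\begin{center}
\begin{tabular}{lccc}
Step & Choices of $v$ & Unknown colors & Probability\\\hline
1 & $k$ & $b$ & $1$\\
2, or 3(b) before parking & $k\Delta$ & none & $1$\\
3(a), recoloring $v$ & $1$ & $a,b$ & $2/s$\\
3(a), flipping a component & $k\Delta$ & $b$ & $2/s$\\
3(b) after parking & $k\Delta$ & $c$ & $2/s$\\
4 without parking & $1$ & $a$ & $1$\\
4 after parking & $1$ & $a,c$ & $2/s$\\
5 & $k\Delta$ & none & $1$
\end{tabular}
\end{center}
Each row gives $O(k\Delta(1+\Delta/s))=O(kr^2s)$. Multiplying by the $O(k)$ choices above and using $w(\sigma)\le4$ proves the second statement.
\end{proof}

\section{From Trees to Single Vertices}\label{sec:compare}
Theorem~\ref{thm:compare} follows from two recursions. The first handles large trees, and the second handles trees of size polylogarithmic in $r$.

\begin{proposition}\label{prop:step}
If $k\ge k_*$, then $F(k)\le O(k^{14}r^2)\,F(k^{0.9})$.
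\end{proposition}

\begin{lemma}\label{lem:halve}
If $k\ge2$, then $F(k)\le O(k^2r)\,F(k/2)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Apply Proposition~\ref{prop:step} at the sizes $k,k^{0.9},k^{0.81},\dots$ until the size falls below $k_*$. A step that starts at a size $k'\ge r$ costs a factor $(k')^{O(1)}$. The exponents $0.9^i$ have a bounded sum, so these steps cost $k^{O(1)}$ in total. There are $O(\log\log r)$ steps that start below $r$, and each costs $r^{O(1)}$.

From a size below $k_*=C_*(\log r)^6$, we need $O(\log\log r)$ applications of Lemma~\ref{lem:halve} to reach a size in $[1,2)$. Each of these also costs $r^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Let $\psi(e)=(\nabla_ef)^2/|e|$. Apply Cauchy--Schwarz along the path of a split of $e$, giving weight $|U|$ to the flip of a piece $U$ and weight $1/k$ to each other step. These weights sum to at most $|e|$, so
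\[
\psi(e)\le\sum_{e'\text{ big, on the path}}\psi(e')+k\sum_{e'\text{ small, on the path}}(\nabla_{e'}f)^2 .
\]
Average over the parking color, multiply by the weight of the split, and sum over all splits. Big flips occur on a path only in Steps~2 and~3(b). Therefore
\[
\sum_{e\text{ big}}\big(\out(e)-\inn(e)-\side(e)\big)\psi(e)\le k\sum_{e\text{ small}}\load(e)\,(\nabla_ef)^2 .
\]
By Proposition~\ref{prop:paths}, the left side is at least $sk^{-11}(F(k)-F(k_0))$, and the right side is $O(k^3r^2s)F(k_0)$. Rearranging proves the proposition.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:halve}]
Let $e=(T,\alpha,Y)$ with $2\le|T|\le k$. Choose $v\in T$ so that all components of $T-v$ have at most $k/2$ vertices. Starting from one coloring of $e$, recolor $v$ with a uniformly random $c_0\in A_v$, flip the components of $T-v$, and give $v$ its final color. This path has at most $k+1$ flips, each of size at most $k/2$.

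Given any coloring on the path, $v$ and $\alpha$ determine $e$. For the flip of a component, $\alpha$ is known and there are at most $k\Delta$ choices of $v$. For a recoloring of $v$, one color of $\alpha$ is among the two colors involved and the other appears on a neighbor of $v$, so there are $O(\Delta)$ choices. In both cases $c_0$ is then known, and it has probability at most $2/s$.

So, summed over all $e$, the expected number of uses of any flip is $O(k\Delta/s)=O(kr)$. Cauchy--Schwarz along the paths now gives the lemma.
\end{proof}

\begin{thebibliography}{CDMPP19}

\bibitem[AJKPV24]{AJKPV24}
N.~Anari, V.~Jain, F.~Koehler, H.~T. Pham, and T.-D. Vuong.
Universality of spectral independence with applications to fast mixing in spin glasses. In \emph{SODA}, 2024.

\bibitem[ALO20]{ALO20}
N.~Anari, K.~Liu, and S.~Oveis Gharan.
Spectral independence in high-dimensional expanders and applications to the hardcore model. In \emph{FOCS}, 2020.

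\bibitem[BCF+26]{BCF26}
M.~Boban, X.~Chen, W.~Feng, H.~Guo, J.~Liu, K.~Liu, X.~Yang, and X.~Zhang.
Optimal mixing of Glauber dynamics for multi-spin systems near the tree uniqueness threshold. arXiv:2612.26738.

\bibitem[CDMPP19]{CDMPP19}
S.~Chen, M.~Delcourt, A.~Moitra, G.~Perarnau, and L.~Postle.
Improved bounds for randomly sampling colorings via linear programming. In \emph{SODA}, 2019.

\bibitem[CE22]{CE22}
Y.~Chen and R.~Eldan.
Localization schemes: a framework for proving mixing bounds for Markov chains. In \emph{FOCS}, 2022.

\bibitem[CL26]{CL26}
X.~Chen and K.~Liu.
A spectral local-to-global principle for spin systems on graphs with girth at least five. arXiv:2608.25491.

\bibitem[CV25]{CV25}
C.~Carlson and E.~Vigoda.
Flip dynamics for sampling colorings: improving $(11/6-\varepsilon)$ using a simple metric. In \emph{SODA}, 2025.

\bibitem[DS93]{DS93}
P.~Diaconis and L.~Saloff-Coste.
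Comparison theorems for reversible Markov chains. \emph{Ann. Appl. Probab.}, 3:696--730, 1993.

\bibitem[Jer95]{Jer95}
M.~Jerrum.
A very simple algorithm for estimating the number of $k$-colorings of a low-degree graph. \emph{Random Structures Algorithms}, 7:157--165, 1995.

\bibitem[LO26]{LO26}
A.~Li and S.~Oveis Gharan.
Local-to-global theorems based on cones with applications to graph coloring. arXiv:2610.37721.

\bibitem[Miz26]{Miz26}
C.~Mizgerd.
The Glauber dynamics mixes rapidly on $(\Delta+2)$-colorings. arXiv:2612.51126.

\bibitem[SS26]{SS26}
Shao and Shi. Preprint, 2026, as cited in \cite{BCF26,Miz26}.

\bibitem[Vig00]{Vig00}
E.~Vigoda.
Improved bounds for sampling colorings. \emph{J. Math. Phys.}, 41:1555--1569, 2000.

\bibitem[Yan26]{Yan26}
X.~Yang.
Glauber dynamics for sampling colorings: rapid mixing above $(1+1/\mathrm e)\Delta$ via hidden hard-core models. arXiv:2611.04699.

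\end{thebibliography}
\end{document}
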